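\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\arch}{\mathbf{a}}
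\newcommand{\fin}{\mathbf{h}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\T}[1]{\,{}^t\!{#1}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title[The standard $L$-function of a Siegel-Jacobi cusp form]
{On the analytic continuation of the standard $L$-function of a Siegel-Jacobi cusp form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jacobi group, standard $L$-function, Siegel Eisenstein series, Siegel series}
\subjclass[2020]{11F50, 11F66 (primary), 11F46 (secondary)}

\maketitle
We give a short proof of the theorem of Bouganis and Marzec on the meromorphic continuation and the poles of the standard $L$-function of a Siegel-Jacobi cusp form, for any totally real field, level and nebentypus. The proof yields the Euler product along the way, and shows that no Euler factor has to be removed.

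\tableofcontents

\section{Introduction}

Shintani attached an Euler product of degree $2n$ to a Siegel-Jacobi eigenform of degree $n$ whose index is a matrix $S$ of size $l$. For forms of level one over $\Q$, its continuation and functional equation are due to Murase \cite{Mu89,Mu91}. Its relation to the Dirichlet series of Hecke eigenvalues was found by Murase and Sugano \cite{MS} for $l=1$, and a second integral representation was given by Arakawa \cite{Ar94}. Bouganis and Marzec \cite{BM,BM19} treated totally real fields, arbitrary level and twists by Hecke characters. Their main analytic result, \cite[Theorem 9.3]{BM}, continues the $L$-function and locates its possible poles. The purpose of this paper is to prove that theorem more simply.

The general statement is Theorem \ref{main}. Here is what it says, together with Proposition \ref{any sign}, over $\Q$ and for weights that are not small. For even $l$ let $\psi_S$ be the character of $\Q(\sqrt{(-1)^{l/2}\det 2S})$, and let $\eta\in\{0,1\}$ have the parity of $k+n+l/2$.

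\begin{thm}
Let $f$ be a cuspidal eigenform of degree $n$, weight $k>n+l/2$, index $S$ and level $\boldsymbol{\Gamma}_0(M)$, where $S$ satisfies Murase's condition $M_p^+$ for all $p\nmid M$. For every Dirichlet character $\chi$, the function $L(s,f,\chi)$ is meromorphic on $\C$. If $\chi(-1)=(-1)^k$, then
\[
\prod_{i=1}^n\Gamma(s+k-\tfrac l2-i)\cdot L(s,f,\chi)\cdot
\begin{cases}\Gamma(\frac{s+\eta}2)L_M(s,\chi\psi_S)&\text{if $l$ is even,}\\ 1&\text{if $l$ is odd}\end{cases}
\]
has at most simple poles at $s=0,1$ and no others. It is entire if $l$ is odd or $\chi^2\neq1$.
\end{thm}

\noindent\textbf{The earlier proof:} Bouganis and Marzec carry Shimura's treatment \cite{Sh95} of the symplectic group over to Arakawa's setting. They construct Eisenstein series on the Jacobi group of degree $2n$, compute their pullback through explicit coset decompositions, and evaluate it with a reproducing kernel. They then continue these series by means of theta series, Siegel Eisenstein series of integral or half-integral weight, and Fourier analysis on the class group. For the Euler factors they use Murase's local theorem \cite[Theorem 2.12]{Mu91}. This occupies Sections 4 to 9 of \cite{BM}, and we know of no other proof in this generality. In special cases one can pass to Siegel modular forms instead; for index one over $\Q$ the necessary Hecke equivariant correspondence is in \cite{Ib}.

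\medskip
\noindent\textbf{The present proof:} We integrate $f$, over one copy of the Jacobi group $\G$, against an ordinary Siegel Eisenstein series of degree $N=2n+l$ and integral weight. The group $\G$ acts simply transitively on an open set of Lagrangian subspaces, and the remaining Lagrangians are discarded all at once by cuspidality. No double cosets have to be listed. Each local integral is then short.
\begin{enumerate}
\item At a good place it is the Siegel series of the singular matrix $\diag[S,0_n]$, times a sum over lattices in $F_v^n$.
\item At a bad place, the big cell of $\G$ is an open subset of the symmetric matrices of size $N$, and in these coordinates the Hecke semigroup is cut out by a lattice. We use the characteristic function of that lattice as the section.
\item At a real place it is a product of Gamma functions and the Laplace transform of a nonzero distribution.
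\end{enumerate}
The result is somewhat stronger than that of \cite{BM}. All the Euler factors at the level are kept, and the class number of the field causes no poles.

\medskip
\noindent\textbf{What is taken from other work:} The idea of using an Eisenstein series of degree $2n+l$ is Murase's \cite{Mu89,Mu91}, and his papers are the closest to this one in method. The treatment of the negligible orbits follows Piatetski-Shapiro and Rallis \cite{PSR}. The use of coprime pairs and denominators in (1) is modelled on Shimura's computation for classical groups \cite{Sh97,Sh00}. Sections supported on a big cell, as in (2), are familiar from $p$-adic interpolation \cite{BS,Liu}. The integral in (3) is a confluent hypergeometric function of \cite{Sh82}. Our contribution is the evaluation of the three local integrals for $\G$, which makes Murase's integral usable at every level and makes Jacobi Eisenstein series unnecessary.

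Besides textbook material and the general theory of Eisenstein series, Theorem \ref{main} rests on two results of Shimura: the poles of Siegel Eisenstein series (Theorem \ref{Shimura}) and the formula \eqref{Siegel series} for Siegel series. Both are also used in \cite{BM}. We use no result of \cite{BM}, \cite{Mu89} or \cite{Mu91}, and no theorem on $L$-functions of Siegel cusp forms.

\medskip
\noindent\textbf{What is not covered:} We do not treat the further results of \cite{BM} on Klingen Eisenstein series and on special values; for the latter see also \cite{BM20}. We also point out that for even $l$ the auxiliary factor $G$ of \cite{BM} needs a correction (Remark \ref{G}). Section \ref{comparison} derives their theorem from ours with this taken into account.

\medskip
\noindent\textbf{Plan of the paper:} Sections \ref{notation} to \ref{Eisenstein} fix notation and collect the facts we quote. In Section \ref{global} we unfold the global integral. Section \ref{Hecke} treats the finite places and the Euler product, and Section \ref{real} the real places. The main theorem is proved in Section \ref{continuation}.

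\section{Notation}\label{notation}
\begin{itemize}
\item $F$ is a totally real field with integers $\f o$, different $\f d$ and adeles $\A$. Its sets of real and finite places are $\arch$ and $\fin$. The character $\Psi$ of $\A/F$ is $e^{2\pi ix}$ at each real place.
\item Hecke characters have finite order, and $\chi^*$ is the ideal character of $\chi$. We put $\chi_{\f c}=\prod_{v|\f c}\chi_v$, and $L_{\f c}(s,\chi)$ is the Hecke $L$-function without its factors at $\f c$.
\item We fix $n,l\geq1$ and set
\[ m=n+l,\qquad N=2n+l,\qquad 2\sigma=s+N/2 .\]
The sign $\doteq$ means equality up to a factor $ab^s$ with constants $a\in\C^\times$, $b>0$.
\item We write $S[x]=\T xSx$ and $\tilde a=\T a^{-1}$. The group $\Sp_j\subset\GL_{2j}$ acts on row vectors from the right and contains
\[ \mm(a)=\sm{a&0\\0&\tilde a},\qquad \nn(x)=\sm{1&x\\0&1},\qquad \bar\nn(x)=\sm{1&0\\x&1}\qquad(a\in\GL_j,\ x\in\Sym_j).\]
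For $g=\sm{a_g&b_g\\c_g&d_g}$ and $Z$ in the Siegel half space $\mathbb H_j$ we put $j(g,Z)=\det(c_gZ+d_g)$.
\item $\Gamma_j(s)=\pi^{j(j-1)/4}\prod_{i=0}^{j-1}\Gamma(s-i/2)$, so that $\Gamma_{i+j}(s)\doteq\Gamma_i(s)\Gamma_j(s-i/2)$.
\item At a finite place $v$, $\f p$ is the prime ideal, $q$ its norm and $\varpi$ a uniformizer. For a matrix $x$ over $F_v$ with $j$ rows, $q^{\nu(x)}$ is the index of $\f o_v^j$ in the lattice spanned by $\f o_v^j$ and the columns of $x$. The function $\nu$ is unchanged by unimodular matrices on either side, and is additive on block diagonal matrices.
\end{itemize}

\section{Siegel-Jacobi cusp forms}\label{forms}

We regard the Jacobi group $\G=H\rtimes\Sp_n$ as the subgroup of $\Sp_m$ formed by the elements
\[
(\lambda,\mu,\kappa)g=\nn\sm{\kappa&\mu\\ \T\mu&0}\,\mm\sm{1_l&\lambda\\0&1_n}\,g
\qquad(\lambda,\mu\in M_{l,n},\ \kappa\in\Sym_l,\ g\in\Sp_n).
\]
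Here $\Sp_n$ acts on the last $n$ coordinates of each half. Thus $\mm(a)$ with $a\in\GL_n$ means $\mm(\diag[1_l,a])$. We abbreviate $[\lambda]=(\lambda,0,0)$ and identify $\kappa$ with $(0,0,\kappa)$. These last elements form the centre $\mathcal Z$. Note that $\G$ contains $\nn(\Sym_m)$.

The level is given, as in \cite{BM}, by a fractional ideal $\f b$ and integral ideals $\f c\subset\f e$ with $\f e$ prime to $\f e^{-1}\f c$. The group $\D=\prod_{v\in\fin}\D_v$ consists of the $(\lambda,\mu,\kappa)\sm{a&b\\c&d}$ whose entries lie in the following ideals:
\[
\lambda,d:\ \f o,\qquad \mu,\kappa:\ \f b^{-1},\qquad a-1:\ \f e,\qquad b:\ \f b^{-1}\f e,\qquad c:\ \f b\f c .
\]
Each $\D_v$ has volume one. For $g\in\G$, the blocks $a_g,d_g$ are those of its component in $\Sp_n$.

Fix a weight $k\in\Z^{\arch}$ and a Hecke character $\psi$ of conductor dividing $\f c$. Fix also a totally positive definite $S\in\Sym_l(F)$ such that $\tr(S\kappa)\in\f d^{-1}$ for all $\kappa\in\Sym_l(\f b^{-1})$. Identify a function $f(\tau,w)$ on $(\mathbb H_n\times M_{l,n}(\C))^{\arch}$ with the function
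\[
\sm{\tau'&w\\ \T w&\tau}\longmapsto f(\tau,w)\prod_{v\in\arch}e^{2\pi i\tr(S_v\tau'_v)}
\]
on $\mathbb H_m^{\arch}$. The usual action of weight $k$ then becomes the action $f\mapsto f|g$ of $\G_{\arch}$ of weight $k$ and index $S$. We call $g\mapsto(f|g)(i1_n,0)$ the \emph{lift} of $f$.

\begin{defn}\label{cusp}
The space $\mathcal S^n_{k,S}(\D,\psi)$ consists of the functions $\ff$ on $\G(F)\backslash\G(\A)$ with the following properties.
\begin{enumerate}
\item $\ff(\kappa gu)=\Psi(\tr S\kappa)\,\psi_{\f c}(\det a_u)^{-1}\ff(g)$ for $\kappa\in\mathcal Z(\A)$ and $u\in\D$.
\item For each $g\in\G_{\fin}$, the function $x\mapsto\ff(gx)$ on $\G_{\arch}$ is the lift of a holomorphic function.
\item For each $g\in\G(\A)$, the Fourier series of $x\mapsto\ff(\nn(x)g)$ on $\Sym_m(F)\backslash\Sym_m(\A)$ involves only characters $\Psi(\tr Bx)$ with $B$ totally positive definite.
\end{enumerate}
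\end{defn}

We fix a nonzero $\ff$ in this space and recall three standard facts. By strong approximation, $\ff$ is not identically zero on $\G_{\arch}$. Just as for Siegel cusp forms, $\ff$ is bounded and rapidly decreasing on $\G(F)\backslash\G(\A)$, which has compact fibres over $\Sp_n(F)\backslash\Sp_n(\A)$. Finally,
\begin{equation}\label{weight}
k_v>l/2\qquad(v\in\arch).
\end{equation}
Indeed, the coefficients in the theta decomposition of $\ff$ (see \cite{Sh78,Z89}) are Hilbert-Siegel modular forms of weight $k-l/2$ without constant term, and a nonconstant modular form has positive weights.

\section{Siegel Eisenstein series}\label{Eisenstein}

\subsection{Two local formulas}
Let $v$ be finite and let $\Psi_0$ be a character of $F_v$ of conductor $\f o_v$. The Siegel series of a half-integral matrix $B$ of size $j$ is
\[ \alpha_B(t)=\sum_{x\in\Sym_j(F_v)/\Sym_j(\f o_v)}\Psi_0(\tr Bx)\,t^{\nu(x)} .\]
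A half-integral $B_0$ of size $r$ is \emph{regular} if $\det 2B_0$ is a unit ($r$ even) or twice a unit ($r$ odd). For odd $r$ put $\varepsilon=0$. For even $r$ put $\varepsilon=1$ or $-1$ according as $(-1)^{r/2}\det2B_0$ is a square or not. If $B=\diag[B_0,0_{j-r}]$ with $B_0$ regular, or if $B=0$, $r=0$ and $\varepsilon=1$, then \cite[Theorem 13.6]{Sh97} gives
\begin{equation}\label{Siegel series}
\alpha_B(t)=\frac{Q_j(t)}{1-\varepsilon q^{j-r/2}t}\prod_{\substack{j<e\leq 2j-r\\ e\text{ odd}}}\frac1{1-q^et^2},
\qquad Q_j(t)=(1-t)\prod_{i=1}^{[j/2]}(1-q^{2i}t^2).
\end{equation}

Over $\R$ we use Siegel's integral. With $\rho=(j+1)/2$, it says that
\begin{equation}\label{Gamma}
\int_{U>0}e^{-\tr UY}\det U^{\alpha-\rho}\,dU=\Gamma_j(\alpha)\det Y^{-\alpha}
\end{equation}
for $Y\in\Sym_j(\C)$ with $\Re(Y)>0$ and $\Re(\alpha)>\rho-1$. Let $Y>0$ and $B\geq0$ be real, and let $\alpha-\sigma$ and $\beta-\sigma$ be constant. For large $\Re(s)$, Plancherel's formula and \eqref{Gamma} give
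\begin{multline}\label{xi}
\int_{\Sym_j(\R)}\det(Y+ix)^{-\alpha}\det(Y-ix)^{-\beta}e^{2\pi i\tr Bx}\,dx\\
\doteq\frac1{\Gamma_j(\alpha)\Gamma_j(\beta)}\int_{U>0}e^{-2\pi\tr((2U+B)Y)}\det(U+B)^{\alpha-\rho}\det U^{\beta-\rho}\,dU .
\end{multline}

\subsection{Sections and poles}
Fix a Hecke character $\phi$ of conductor $\f f$, and put
\[ \chi=\phi\psi,\qquad \f n=\f c\cap\f f .\]
Except in Theorem \ref{Euler} and Proposition \ref{any sign}, we assume that $\chi_v=\sgn^{k_v}$ for all $v\in\arch$.

A \emph{frame} is an $N\times2N$ matrix $\delta=(c\ \,d)$ whose rows are a basis of a Lagrangian subspace; equivalently, it is the lower half of an element of $\Sp_N$. A \emph{section} is a function $\Phi=\prod_v\Phi_v$ on adelic frames, depending on $s$, such that
\[ \Phi_v(u\delta)=\chi_v(\det u)^{-1}|\det u|_v^{-2\sigma}\Phi_v(\delta)\qquad(u\in\GL_N(F_v)). \]
Its Eisenstein series is $E(g,\Phi)=\sum_{\Lag}\Phi(\delta_{\Lag}g)$, for $g\in\Sp_N(\A)$ and large $\Re(s)$. Here $\Lag$ runs over the Lagrangians of $F^{2N}$, and $\delta_{\Lag}$ is any rational frame of $\Lag$.

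For a finite place $v$ and $\varphi\in C_c^\infty(\Sym_N(F_v))$, define
\begin{equation}\label{big cell section}
\Phi_v^\varphi(c\ \,d)=\chi_v(\det d)^{-1}|\det d|_v^{-2\sigma}\varphi(d^{-1}c),
\end{equation}
with the value $0$ if $\det d=0$. The \emph{standard section} has the following components.
\begin{itemize}
\item For finite $v\nmid\f n$ it is $1$ at $(0\ \,1)$. It is right invariant under the elements $\sm{a&b\\c&d}$ of $\Sp_N(F_v)$ with $a,d$ integral, $b$ over $\f b_v^{-1}$ and $c$ over $\f b_v$.
\item For $v|\f n$ it is $\Phi_v^\varphi$, where $\varphi$ is the characteristic function of $\Sym_N(\f b_v\f n_v)$.
\item For real $v$ it is $\overline{\det(ci+d)}^{\,-k_v}|\det(ci+d)|^{k_v-2\sigma}$.
\end{itemize}
Its Eisenstein series is the complex conjugate of the Siegel Eisenstein series of weight $k$, character $\bar\chi$ and parameter $\bar\sigma$. For any section we put
\begin{gather*}
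\mathcal E(g,\Phi)=\Lambda^N(\sigma)\prod_{v\in\arch}e_{k_v}(\sigma)\Gamma_N(\sigma+\tfrac{k_v}2)\cdot E(g,\Phi),\\
\Lambda^N(\sigma)=L_{\f n}(2\sigma,\chi)\prod_{i=1}^{[N/2]}L_{\f n}(4\sigma-2i,\chi^2).
\end{gather*}
Here, for an integer $h\geq0$,
\[
e_h(\sigma)=\begin{cases}
1&\text{if $h>N/2$ and $N$ is odd,}\\
\Gamma(\frac{s+\eta}2)&\text{if $h\geq N/2$ and $N$ is even,}\\
\prod_{i=h+1}^{[N/2]}\Gamma(2\sigma-i)\big/\prod_{i=h+1}^{N-1-h}\Gamma(\sigma-\frac i2)&\text{if $h<N/2$,}
\end{cases}
\]
where $\eta\in\{0,1\}$ has the parity of $h+N/2$. With $k_0=\min_vk_v$, define a finite set of values of $s$ by
\[
\Sigma=\begin{cases}
(\frac N2+\Z)\cap[1,\frac N2+1-k_0]&\text{if $\chi^2=1$ and $k_0\leq N/2$,}\\
\{1\}&\text{if $\chi^2=1$, $k_0>N/2$ and all $k_v\in\frac N2+2\Z$,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]
The following is the integral weight case of \cite[Theorem 16.11]{Sh00}, written in the variable $s$.

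\begin{thm}[Shimura]\label{Shimura}
For the standard section, $\mathcal E(g,\Phi)$ is meromorphic in $s\in\C$ with finitely many poles, all simple. They lie in $\Sigma$, except that there may also be poles at real $s\leq0$ when $\f n=\f o$ and $\chi^2=1$.
\end{thm}

By the general theory of Eisenstein series (see \cite{BL}), the continuation has moderate growth in $g$, locally uniformly in $s$ once the poles are cleared.

Call a section \emph{admissible} if it is a finite linear combination, with entire coefficients, of right translates of the standard section. Theorem \ref{Shimura} plainly holds for admissible sections. At $v|\f n$ this allows \emph{every} $\Phi^\varphi_v$ and all its translates. Indeed, right translation by $\bar\nn(x)$ translates $\varphi$, and right translation by $\mm(a1_N)$ dilates $\varphi$, up to $\doteq$. The translates and dilates of the characteristic function of a lattice span $C_c^\infty$.

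\subsection{Level one}
The next lemma serves only to locate the exceptional poles in Theorem \ref{Shimura}. Over $\Q$ the functional equation is classical; see \cite{Mi}.

\begin{lem}\label{level one}
Suppose that $\f n=\f o$ and $\chi^2=1$. For the standard section, $\mathcal E$ is invariant under $s\mapsto1-s$ up to $\doteq$. Hence for every admissible section its poles lie in $\Sigma\cup(1-\Sigma)$.
\end{lem}

\begin{proof}
The substitution sends $\sigma$ to $\sigma'=(N+1)/2-\sigma$. Langlands' functional equation (see \cite{BL}) reads $E(\sigma)=c(\sigma)E(\sigma')$, where $c(\sigma)=\int_{\Sym_N(\A)}\Phi(1\ \,x)\,dx$. By \eqref{Siegel series} and \eqref{xi} with $B=0$,
\[
\Lambda^N(\sigma)c(\sigma)\doteq L(2\sigma-N,\chi)\prod_{i=1}^{[N/2]}\zeta_F(4\sigma-2N+2i-1)
\prod_{v\in\arch}\frac{\prod_{j=0}^{N-1}\Gamma(2\sigma-N+\frac j2)}{\Gamma_N(\sigma+\frac{k_v}2)\Gamma_N(\sigma-\frac{k_v}2)} .
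\]
Apply the functional equation of $\zeta_F$, and that of $L(z,\chi)$ in the form $L(1-z,\chi)\doteq L(z,\chi)\prod_v\Gamma(z)\cos\frac\pi2(z-k_v)$. They absorb the Gamma factors with $j$ odd and with $j=0$, and leave
\[
\frac{\Lambda^N(\sigma)c(\sigma)}{\Lambda^N(\sigma')}\doteq\prod_{v\in\arch}
\frac{\prod_{i=1}^{[(N-1)/2]}\Gamma(2\sigma-N+i)\prod_{i=1}^{[N/2]}\Gamma(N+1-2\sigma-i)}
{\cos\pi(\sigma-\frac{N+k_v}2)\,\Gamma_N(\sigma+\frac{k_v}2)\Gamma_N(\sigma-\frac{k_v}2)} .
\]
By the reflection formula, $\Gamma_N(\sigma-\frac h2)^{-1}\doteq\Gamma_N(\sigma'+\frac h2)\prod_{j=0}^{N-1}\sin\pi(\sigma-\frac{h+j}2)$. The last sine cancels the cosine. The preceding ones, taken in consecutive pairs, cancel the products $\Gamma(2\sigma-N+i)\Gamma(N+1-2\sigma-i)=\pm\pi/\sin2\pi\sigma$. So the factor at $v$ is $w_{k_v}(\sigma)\Gamma_N(\sigma'+\frac{k_v}2)/\Gamma_N(\sigma+\frac{k_v}2)$, where
\[ w_h=1\quad(N\text{ odd}),\qquad w_h=\Gamma(1-s)\sin\pi(\sigma-\tfrac h2)\quad(N\text{ even}). \]
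It remains to see that $e_h(\sigma)w_h(\sigma)\doteq e_h(\sigma')$. For $h\geq[N/2]$ this is trivial if $N$ is odd. If $N$ is even, it is the identity $\Gamma(\frac{s+\eta}2)\Gamma(1-s)\sin\frac\pi2(s+\eta)\doteq\Gamma(\frac{1-s+\eta}2)$. For $1\leq h\leq[N/2]$, the duplication formula gives
\[ e_{h-1}(\sigma)/e_h(\sigma)\doteq\Gamma(\sigma-\tfrac{h-1}2)\big/\Gamma(\sigma-\tfrac{N-h}2). \]
The right side divided by its value at $\sigma'$ is $\sin\pi(\sigma-\frac{N-h}2)/\sin\pi(\sigma-\frac{h-1}2)=\pm w_h/w_{h-1}$. Descending induction on $h$ completes the proof.
\end{proof}

\section{The global integral}\label{global}

Write vectors of $F^{2N}$ as $(x_1,x_2,x_3;y_1,y_2,y_3)$, with blocks of lengths $l,n,n$ in each half. Let $\Sp_m$ act on $(x_1,x_2;y_1,y_2)$, and put
\[ V=\{x_1=x_3=y_3=0\},\qquad V'=V^\perp=\{x_1=x_2=y_2=0\}. \]
Both spaces have dimension $N$, and $\G$ is the pointwise stabilizer of $V'$ in $\Sp_N$. The Lagrangian $\Lag_0=\{(x_1,x,x;0,y,-y)\}$ meets $V$ and $V'$ trivially. It has the frame
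\[ \delta_0=\begin{pmatrix}1&0&0&0&0&0\\0&1&1&0&0&0\\0&0&0&0&1&-1\end{pmatrix}. \]

\begin{lem}\label{orbit}
Over any field containing $F$, the map $g\mapsto\Lag_0g$ is a bijection from $\G$ onto the set of Lagrangians $\Lag$ with $\Lag\cap V=0$.
\end{lem}

\begin{proof}
The group $\G$ preserves $V$, and hence this set. Any $\Lag$ in the set is a complement of $V'$, and the symplectic form identifies it with the dual of $V'$. So exactly one linear map $\Lag_0\to\Lag$ preserves the pairings with $V'$. Extended by the identity of $V'$, it is symplectic.
\end{proof}

\begin{prop}\label{unfolding}
For every section and large $\Re(s)$,
\[ \int_{\G(F)\backslash\G(\A)}E(g,\Phi)\ff(g)\,dg=\int_{\G(\A)}\Phi(\delta_0g)\ff(g)\,dg . \]
\end{prop}

\begin{proof}
Everything converges absolutely, because $\sum_{\Lag}|\Phi(\delta_{\Lag}g)|$ has moderate growth. Write $E=\sum_UE_U$, where $E_U$ collects the $\Lag$ with $\Lag\cap V=U$. By Lemma \ref{orbit}, $E_0$ gives the right side.

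Let $U\neq0$, and let $P_U$ be its stabilizer in $\G$. The transvections $t_u(b)\colon z\mapsto z+b\langle z,u\rangle u$ with $u\in U$ generate a vector group $N_U$. It lies in $\G$ and is normal in $P_U$. It fixes pointwise every Lagrangian containing $U$, so $E_U$ is left invariant under $P_U(F)N_U(\A)$. The $\G(F)$-orbit of $U$ contributes $\int_{P_U(F)\backslash\G(\A)}E_U\ff\,dg$. Integrating first over $N_U(F)\backslash N_U(\A)$, we see that it suffices to prove
\[ \int_{F\backslash\A}\ff(t_u(b)g)\,db=0\qquad(0\neq u\in V,\ g\in\G(\A)). \]
After conjugating by $\Sp_n(F)$ we may assume that $u=(0,0,0;y_1,y_2,0)$. Then $t_u(b)=\nn(\pm b\T yy)$ with $y=(y_1\ y_2)\neq0$. The integral vanishes by Definition \ref{cusp}(3), since $B[\T y]\neq0$ for positive definite $B$.
\end{proof}

We record the shape of $\delta_0g$ for $g\in\G$. Its columns $x_1,x_3,y_3$ form the matrix $\diag[1_l,1_n,-1_n]$. Its columns $x_1,x_2,y_1,y_2$ form the matrix $g\in\Sp_m$ with the block row $(0\ 0\ 1_l\ 0)$ deleted. In particular, every nonzero entry of $g$ is, up to sign, a maximal minor of $\delta_0g$. Hence $\Phi_v(\delta_0g)\ll\|g\|_v^{-2\Re(\sigma)}$, and this function is integrable on $\G(F_v)$ for large $\Re(s)$. For $x\in\G(\A)$ we put
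\[ (Z_v\ff)(x)=\int_{\G(F_v)}\Phi_v(\delta_0g)\ff(xg)\,dg . \]

\section{Hecke operators and the integrals at the finite places}\label{Hecke}

For $\f p\nmid\f e$, let $C_j$ be the union of the sets $\D_v\mm(r)\D_v$ with $r\in M_n(\f o_v)$ and $\ord\det r=j$. Put
\[ (T(\f p^j)\ff)(x)=\int_{C_j}\psi_{\f c}(\det d_g)^{-1}\ff(xg)\,dg, \]
where the character is omitted if $\f p\nmid\f c$. For $\f p|\f e$ and $j>0$ put $T(\f p^j)=0$. Extended multiplicatively, these are the operators $T_\psi(\f a)$ of \cite[Section 7]{BM}. From now on we assume that $T(\f a)\ff=\lambda(\f a)\ff$ for all integral ideals $\f a$.

For $\f p\nmid\f c$, let $S'$ be $S$ multiplied by a generator of $(\f b^{-1}\f d)_v$. This half-integral matrix is the local index in the sense of \cite{Mu89}, and Murase's condition $M_{\f p}^+$ refers to it. If $\f b_v=\f d_v$ we may take $S'=S$. The only part of $M_{\f p}^+$ that we need is
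\begin{equation}\label{M+}
z\in F_v^l,\quad 2S'z\in\f o_v^l,\quad \varpi S'[z]\in\f o_v\quad\Longrightarrow\quad z\in\f o_v^l ,
\end{equation}
and we assume it for every $\f p\nmid\f c$. For even $l$, let $\psi_S$ be the Hecke character of $F(\sqrt{(-1)^{l/2}\det2S})/F$, and put $\varepsilon_{\f p}=\psi_S^*(\f p)$ and $L^S(s)=L_{\f c}(s,\chi\psi_S)$. For odd $l$ put $\varepsilon_{\f p}=0$ and $L^S(s)=1$.

\begin{thm}\label{Euler}
Let $X=q^{N/2}t$. If $\f p\nmid\f c$, there are $\xi_1,\dots,\xi_n\in\C^\times$ such that, with $L_{\f p}(X)=\prod_{i=1}^n(1-\xi_iX)(1-\xi_i^{-1}X)$,
\[ \sum_{j\geq0}\lambda(\f p^j)t^j=\frac{Q_N(t)}{Q_l(t)}\cdot\frac{1-\varepsilon_{\f p}q^{-n}X}{1-\varepsilon_{\f p}X}\cdot\frac1{L_{\f p}(X)} . \]
If $\f p|\f c$, the series equals $L_{\f p}(X)^{-1}$ for a polynomial $L_{\f p}$ of degree at most $n$, and $L_{\f p}=1$ if $\f p|\f e$.
\end{thm}

The standard $L$-function is
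\[ L_\psi(s,\ff,\phi)=\prod_{\f p\nmid\f c}L_{\f p}(\chi^*(\f p)q^{-s})^{-1}\prod_{\f p|\f c}L_{\f p}(\phi^*(\f p)q^{-s})^{-1}. \]
It converges absolutely for $\Re(s)>n+l/2+1$. Indeed, $\ff$ is bounded, so $|\lambda(\f p^j)|$ is at most the number of cosets in $C_j$. This is at most $q^{lj}$ times the corresponding number for $\Sp_n$, and the Dirichlet series of the latter numbers converges for $\Re(s)>2n+1$.

We prove Theorem \ref{Euler} together with the following statement.

\begin{prop}\label{finite}
\begin{enumerate}
\item Let $v\nmid\f n$, let $\Phi_v$ be standard, and put $t=\chi^*(\f p)q^{-2\sigma}$, so that $X=\chi^*(\f p)q^{-s}$. Then
\[ Z_v\ff\doteq\frac{Q_N(t)}{(1-\varepsilon_{\f p}X)L_{\f p}(X)}\,\ff , \]
with equality if $\f b_v=\f o_v$.
\item Let $v|\f n$. For a suitable right translate $\Phi_v$ of a section \eqref{big cell section}, we have $Z_v\ff\doteq L_{\f p}(\phi^*(\f p)q^{-s})^{-1}\ff$.
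\end{enumerate}
\end{prop}

\subsection{The good places}
Let $v\nmid\f c$. We drop $v$ from the notation. Let $\theta$ generate $\f b$. The similitude $\diag[1_N,\theta1_N]$ normalizes $\G$, commutes with every $\mm(r)$ and preserves $\Lag_0$. Conjugating by it changes $\Phi(\delta_0g)$ only up to $\doteq$. So we may assume that $\D=K:=\G(\f o)$, that $\Phi$ is invariant under $\Sp_N(\f o)$, that $S=S'$, and that the centre acts by $\omega(\kappa)=\Psi_0(\tr S\kappa)$.

The matrix $S$ is regular. To see this, note that by \eqref{M+} the reduction of the quadratic form $S$ has no nontrivial zero on the radical of $2S$ modulo $\f p$. For odd $q$ the radical is therefore zero. For even $q$ the form is semilinear and injective on the radical, which thus has dimension at most one. This dimension has the parity of $l$. If it is one, then $S$ is the orthogonal sum of a regular form of size $l-1$ and a unit. It follows that, for even $l$, the character $\psi_S$ is unramified at $v$, and that \eqref{Siegel series} applies to $S$ with $\varepsilon=\varepsilon_{\f p}$.

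Let $\f X$ be the convolution algebra of bi-$K$-invariant functions on $\G$ which transform under $\mathcal Z$ by $\omega^{-1}$ and have compact support modulo $\mathcal Z$. It acts on the $K$-fixed vectors of any smooth representation with central character $\omega$. A compact bi-$K$-invariant set $C$ defines the element $\langle C\rangle(g)=\int_{\mathcal Z}1_C(\kappa g)\omega(\kappa)\,d\kappa$ of $\f X$, which acts by integration over $C$.

For $\xi\in(\C^\times)^n$, let $\xi(a)$ be the right $\GL_n(\f o)$-invariant function on $\GL_n(F)$ which equals $\prod_i\xi_i^{\ord a_{ii}}|a_{ii}|^{(n+1)/2-i}$ on upper triangular matrices. Put $S^0=\diag[S,0_n]$ and $P=\nn(\Sym_m)\mm(\GL_n)$. Let $\varphi_\xi$ be the right $K$-invariant function on $\G$, supported on $PK$, such that
\[ \varphi_\xi(\nn(x)\mm(a))=\Psi_0(\tr S^0x)\,|\det a|^{(m+1)/2}\xi(a). \]
The next lemma is due to Shintani and Murase \cite[Section 4]{Mu89}. We include a proof.

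\begin{lem}\label{Satake}
\begin{enumerate}
\item Every $h\in\f X$ is supported on the union of the sets $\mathcal ZC_j$.
\item We have $h\varphi_\xi=\hat h(\xi)\varphi_\xi$, and $h\mapsto\hat h$ is an injective homomorphism of $\f X$ into $\C[\xi_1^{\pm1},\dots,\xi_n^{\pm1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that if $\lambda$ is not integral, then
\begin{equation}\label{commute}
[\lambda]\nn(x)=\kappa\,\nn(x')[\lambda]\quad\text{for some }x,x'\in\Sym_m(\f o)\text{ and }\kappa\in\mathcal Z\text{ with }\omega(\kappa)\neq1 .
\end{equation}
For $x=\sm{0&\mu\\ \T\mu&b}$ the identity holds with
\[ x'=\sm{0&\mu+\lambda b\\ \T(\mu+\lambda b)&b},\qquad \kappa=\lambda\T\mu+\mu\T\lambda+\lambda b\T\lambda . \]
Suppose that the $i$-th column $z$ of $\lambda$ is not integral. If $2Sz$ is not integral, take $b=0$ and a suitable $\mu$. Otherwise let $e\geq1$ be minimal with $\varpi^ez$ integral. Applying \eqref{M+} to $\varpi^{e-1}z$ shows that $\varpi^eS[z]\notin\f o$. Then take $\mu=0$, and let $b$ have a single suitable entry $b_{ii}\in\varpi^e\f o$. This proves the claim.

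(1) By the Cartan decomposition of $\Sp_n$, it is enough to evaluate $h$ at $g=(0,\mu,0)\mm(r)[\lambda]$ with $r$ integral and diagonal. Conjugation by $\mm(r)$ maps $\nn(\Sym_m(\f o))$ into itself. So if $\lambda$ is not integral, \eqref{commute} gives $h(g)=\omega(\kappa)^{-1}h(g)$, and $h(g)=0$. The conjugate of $g^{-1}$ by $\sm{0&-1_n\\1_n&0}$ has the same form as $g$, with $\pm\mu$ in place of $\lambda$. The same argument for the function $g\mapsto h(g^{-1})$ shows that $h(g)=0$ if $\mu$ is not integral.

(2) The formula for $\varphi_\xi$ defines a character of the group $B$ of elements $\nn(x)\mm(a)$ with $a$ upper triangular, and $\varphi_\xi$ lies in the representation induced from it. We have $\G=\bigcup_\lambda B[\lambda]K$. By \eqref{commute}, a $K$-fixed vector of this representation vanishes at $[\lambda]$ unless $\lambda$ is integral. So it is a multiple of $\varphi_\xi$, and $\hat h(\xi)=(h\varphi_\xi)(1)$ is a homomorphism.

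For $e=(e_1\geq\dots\geq e_n\geq0)$ put $\varpi^e=\diag[\varpi^{e_1},\dots,\varpi^{e_n}]$ and $h_e=\langle K\mm(\varpi^e)K\rangle$. Then $\hat h_e(\xi)$ is the sum of $\varphi_\xi$ over the cosets $gK$ in this double coset. Recall the usual triangularity for $\Sp_n$ (see \cite[Section IV]{Ca}). The cosets in $\Sp_n(\f o)\mm(\varpi^e)\Sp_n(\f o)$ have Iwasawa components $\mm(\varpi^{e'})$ with $e'\geq-e$ lexicographically, and equality holds only for the coset of $\mm(\varpi^{-e})$. The cosets $gK$ lying over that one have the form $\mm(\varpi^{-e})[\lambda]K$, and $\varphi_\xi$ vanishes on all of them except $\mm(\varpi^{-e})K$. So the lowest monomial of $\hat h_e$ is $\xi^{-e}$. Hence the $\hat h_e$ are linearly independent, and by (1) the $h_e$ span $\f X$.
\end{proof}

\begin{lem}\label{denominator}
Let $L=\f o^m$, and let $u,w\in M_m(\f o)$ be nonsingular with $uL+wL=L$. For $x\in\Sym_m(F)$ and $g=\mm(u^{-1})\nn(x)\mm(w)$ we have $\nu(g)=\ord\det(uw)+\nu(x)$.
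\end{lem}

\begin{proof}
Since $\det\mm(u)=1$, the number $q^{\nu(g)}$ is the volume of the lattice spanned by the columns of
\[ \mm(u)\,(1\ \ g)=\begin{pmatrix}u&0&w&x\tilde w\\0&\tilde u&0&\tilde w\end{pmatrix}. \]
By duality $\tilde uL\cap\tilde wL=L$. So the projection of this lattice to the lower half, $\tilde uL+\tilde wL$, has volume $|\det uw|^{-1}$. The kernel of the projection is $L+xL$, of volume $q^{\nu(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Euler} for $\f p\nmid\f c$, and of Proposition \ref{finite}(1)]
Consider the series
\[ Z(t)=\sum_{j\geq0}\big\langle\{g\in\G:\nu(g)=j\}\big\rangle\,t^j\in\f X[[t]] . \]
If $v\nmid\f n$, then $\Phi(\delta)=t^j$ whenever the columns of $\delta$ span a lattice of volume $q^j$. The shape of $\delta_0g$ found in Section \ref{global} gives $\Phi(\delta_0g)=t^{\nu(g)}$. Thus $Z_v=Z(t)$. We compute $Z(t)$ in two ways.

First, $\nu(\kappa g)=\nu(\kappa)+j$ for $\kappa\in\mathcal Z$ and $g\in C_j$, because $\kappa\,\mm(r)$ is block diagonal in $\Sp_l\times\Sp_n$. In particular the sets $\kappa C_j$, for $j\geq0$ and $\kappa\in\mathcal Z/\mathcal Z(\f o)$, are disjoint. By Lemma \ref{Satake}(1) nothing else contributes, so
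\begin{equation}\label{first way}
Z(t)=\alpha_S(t)\sum_{j\geq0}\langle C_j\rangle\,t^j .
\end{equation}

Second, $\hat Z(t)$ is the integral of $t^{\nu}\varphi_\xi$ over $P$ for the left Haar measure $|\det a|^{-(m+1)}dx\,da$. For $a\in\GL_n(F)$ define $u,w$ by $u^{-1}\f o^n=\f o^n+a\f o^n$ and $w=ua$, and extend them by $1_l$ to matrices of size $m$. Replace $x$ by $u^{-1}x\tilde u$. This leaves $\tr S^0x$ unchanged, multiplies $dx$ by $|\det u|^{-(m+1)}$, and turns $\nn(x)\mm(a)$ into $\mm(u^{-1})\nn(x)\mm(w)$. By Lemma \ref{denominator} the variables separate:
\[ \hat Z(t)=\alpha_{S^0}(t)\,Y,\qquad Y=\sum_{a\in\GL_n(F)/\GL_n(\f o)}\xi(a)\,z^{\ord\det(uw)},\qquad z=q^{(m+1)/2}t . \]

To find $Y$, sum $\xi(a)$ over all chains of lattices $\f o^n\subset M\supset a\f o^n$, weighted by $z$ to the power $\mathrm{length}(M/\f o^n)+\mathrm{length}(M/a\f o^n)$. For fixed $a$, the lattice $M$ is any lattice containing $u^{-1}\f o^n$. So the sum is $Y\prod_{i=0}^{n-1}(1-q^iz^2)^{-1}$. On the other hand, the sum is the result of applying to $\xi$ the Hecke series of sublattices and that of superlattices. By Tamagawa's formula \cite{Ta}, their eigenvalues are $\prod_i(1-q^{(n-1)/2}\xi_i^{\pm1}z)^{-1}$. Since $q^{(n-1)/2}z=X$, we obtain
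\[ Y=\prod_{e=m+1}^{N}(1-q^et^2)\Big/\prod_{i=1}^n(1-\xi_iX)(1-\xi_i^{-1}X). \]
Now apply \eqref{Siegel series} to $S^0$, with $j=m$ and $r=l$. The factors with odd $e$ cancel, and those with even $e$ complete $Q_m$ to $Q_N$. Therefore
\begin{equation}\label{second way}
\hat Z(t)=\frac{Q_N(t)}{(1-\varepsilon X)\prod_{i=1}^n(1-\xi_iX)(1-\xi_i^{-1}X)} .
\end{equation}

By \eqref{second way} and Lemma \ref{Satake}(2), $Q_N(t)(1-\varepsilon X)^{-1}Z(t)^{-1}$ is a palindromic polynomial in $X$ of degree $2n$, with coefficients in $\f X$ and constant term $1$. By \eqref{first way}, $\ff$ is an eigenvector of these coefficients. The eigenvalues form a complex polynomial $L_{\f p}(X)$ of the same kind, and any such polynomial factors as in Theorem \ref{Euler}. This gives Proposition \ref{finite}(1). Dividing by $\alpha_S(t)=Q_l(t)/(1-\varepsilon q^{-n}X)$ gives the formula of Theorem \ref{Euler}.
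\end{proof}

\begin{rem}\label{G}
Let $D(s)$ be the Dirichlet series of the $\lambda(\f a)$, twisted by $\chi^*$ away from $\f c$ and by $\phi^*$ at $\f c$. Let $\iota\in\{0,1\}$ have the parity of $l$. Theorem \ref{Euler} says that
\[ L_\psi(s,\ff,\phi)=G(s)\prod_{i=1}^nL_{\f n}(2s+2n-2i+\iota,\chi^2)\cdot D(s+n+\tfrac l2),\qquad G(s)=\frac{L^S(s+n)}{L^S(s)} . \]
This is the identity of \cite[Theorem 7.1]{BM}, and it determines the factor $G$ appearing there. For odd $l$ we get $G=1$. For even $l$ we get an infinite product, whereas \cite{BM} asserts that almost all its factors are $1$. The reason is that the formula for $\alpha_S$ quoted in \cite[Section 7.1]{BM} omits the denominator $1-\varepsilon q^{l/2}t$ of \eqref{Siegel series}. One can test this on the hyperbolic plane. Its two isotropic lines modulo $\f p$ contribute $q-1$ each to the coefficient of $t$ in $\alpha_S(t)$, and the other $q-1$ lines contribute $-1$ each. The total is $q-1$, while the formula without the denominator gives $-1$.
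\end{rem}

\subsection{The bad places}
We again drop $v$. The elements $g\in\G$ with $\det d_g\neq0$ form an open set of full measure. Each has a unique expression
\begin{equation}\label{big cell}
g=\nn\sm{\kappa&\mu\\ \T\mu&b}\,\mm(r)\,\bar\nn(c)\,[\lambda]\qquad(r\in\GL_n,\ c\in\Sym_n),
\end{equation}
and $d_g=\tilde r$. Apply the four factors in turn to the vector $(x_1,x,x;0,y,-y)$ of $\Lag_0$. The image has $x_3=x$ and $y_2=(y+x_1\mu+xb)\tilde r$, and we find that $\Lag_0g$ is defined by
\[
(y_1,x_2,y_3)=(x_1,-y_2,x_3)M(g),\qquad
M(g)=\begin{pmatrix}\kappa&\lambda&\mu\\ \T\lambda&-c&\T r\\ \T\mu&r&b\end{pmatrix}\in\Sym_N .
\]
Let $w_0\in\Sp_N$ send $(x_1,x_2,x_3;y_1,y_2,y_3)$ to $(y_1,x_2,y_3;-x_1,y_2,-x_3)$. Then $\delta_0gw_0=(c'\ \,d')$ satisfies $d'^{-1}c'=-M(g)$ and $\det d'=\pm\det r^{-1}$, with a fixed sign. So for every $\varphi\in C_c^\infty(\Sym_N(F))$ there is a right translate $\Phi$ of a section \eqref{big cell section} with
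\begin{equation}\label{chart}
\Phi(\delta_0g)=\chi(\det r)\,|\det r|^{2\sigma}\varphi(M(g)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Euler} for $\f p|\f c$, and of Proposition \ref{finite}(2)]
For $\f p|\f e$ the theorem is trivial. If $\f p|\f e\f f$, the Euler factor in the proposition is $1$. Choose a compact open neighbourhood of $1$ in the set \eqref{big cell} which fixes $\ff$, and on which $\det r$ is a unit in the kernel of $\chi$. Let $\varphi$ be the characteristic function of its image under $M$. Then $Z_v\ff$ is a positive multiple of $\ff$.

Now let $\f p|\f e^{-1}\f c$. Put $K_0=\GL_n(\f o)$ and $U^+=\nn(\Sym_m(\f b^{-1}))$. Let $U^-$ be the group of the $\bar\nn(c)[\lambda]$ with $c\in\Sym_n(\f b\f c)$ and $\lambda$ integral. By \eqref{big cell}, $\D=U^+\mm(K_0)U^-$. For integral $r$ we have
\begin{equation}\label{contract}
\mm(r)U^+\mm(r)^{-1}\subset U^+,\qquad \mm(r)^{-1}U^-\mm(r)\subset U^- .
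\end{equation}
Hence $\D\mm(r)\D=U^+\mm(K_0rK_0)U^-$. In other words, $\bigcup_jC_j$ consists of the elements \eqref{big cell} for which $M(g)$ lies in the lattice given by
\[ \kappa,\mu,b:\ \f b^{-1},\qquad \lambda,r:\ \f o,\qquad c:\ \f b\f c . \]
If $\f p\nmid\f f$, let $\varphi$ be the characteristic function of this lattice. On $C_j$ the function \eqref{chart} equals $\psi(\det d_g)^{-1}(\phi^*(\f p)q^{-2\sigma})^j$. Thus
\[ Z_v\ff=\sum_{j\geq0}\lambda(\f p^j)(\phi^*(\f p)q^{-2\sigma})^j\,\ff . \]

It remains to show that $\sum_j\lambda(\f p^j)t^j$ is the reciprocal of a polynomial of degree at most $n$. For a right $U^+$-invariant function $\ff'$ and nonsingular integral $r$, put
\[ (\varrho(r)\ff')(x)=\psi(\det r)\sum_{u\in U^+/\mm(r)U^+\mm(r)^{-1}}\ff'(xu\,\mm(r)). \]
By \eqref{contract} this is an action of the monoid of such $r$. The form $\ff$ is fixed by $\varrho(K_0)$, and $T(\f p^j)\ff=\sum_r\varrho(r)\ff$, summed over the cosets $rK_0$ with $\ord\det r=j$. So $\sum_jT(\f p^j)t^j$ acts on $\ff$ as the Hecke series of $\GL_n$. By \cite{Ta}, the inverse of that series is a polynomial of degree $n$ over the Hecke ring of the monoid. Applying it to $\ff$ proves the assertion.
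\end{proof}

\section{The integral at a real place}\label{real}

Fix $v\in\arch$, write $k,S$ for $k_v,S_v$, and put
\[ \alpha=\sigma+k/2,\qquad\beta=\sigma-k/2,\qquad\rho=(m+1)/2 . \]
For a positive definite $p\in\Sym_l(\R)$ let $Z_p=i\,\diag[p,1_{2n}]$, and take
\[ \Phi_v(c\ \,d)=\overline{\det(cZ_p+d)}^{\,-k}\,|\det(cZ_p+d)|^{k-2\sigma}. \]
Up to $\doteq$ this is a right translate of the standard section. For large $\Re(s)$ define
\[ W_v(p,s)=\frac1{\Gamma_l(\beta)}\int_{u>0}e^{-4\pi\tr up}\det(u+S)^{\alpha-\frac{N+1}2}\det u^{\beta-\frac{l+1}2}\,du , \]
where $u$ runs over positive definite matrices of size $l$.

\begin{lem}\label{W}
The function $W_v(p,s)$ is entire in $s$. For every $s_0\in\C$ there is a $p$ with $W_v(p,s_0)\neq0$.
\end{lem}

\begin{proof}
The measures $\Gamma_l(\beta)^{-1}\det u^{\beta-(l+1)/2}du$ on $u>0$ continue to an entire family of tempered distributions $R_\beta$, the Riesz distributions. They are supported on $u\geq0$ and have Laplace transform $\det p^{-\beta}$ \cite[Section VII.2]{FK}. In particular no $R_\beta$ is zero. On $u>-S/2$, the function $\det(u+S)^{\alpha-(N+1)/2}$ is smooth, nowhere zero and entire in $s$, with derivatives of polynomial growth. Its product with $R_\beta$ is therefore an entire family of nonzero tempered distributions supported on $u\geq0$. The function $W_v$ is the Laplace transform of this product, and the Laplace transform is injective.
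\end{proof}

\begin{prop}\label{archimedean}
For large $\Re(s)$ we have $\displaystyle Z_v\ff\doteq\frac{\Gamma_n(\alpha-\rho)}{\Gamma_m(\alpha)}\,W_v(p,s)\,\ff$.
\end{prop}

\begin{proof}
For a holomorphic function $f$ on $\mathbb H_n\times M_{l,n}(\C)$ with bounded lift, put
\[ I(f)=\int_{\G(\R)}\Phi_v(\delta_0g)\,(f|g)(i1_n,0)\,dg . \]
We first show that $I(f)=A(s)f(i1_n,0)$ with $A(s)$ independent of $f$. This gives $Z_v\ff=A(s)\ff$.

Let $u=\sm{a&b\\-b&a}$ lie in the maximal compact subgroup $U(n)$ of $\Sp_n(\R)$, and let $u'$ be the element $\sm{a&-b\\b&a}$ acting on $(x_3;y_3)$. Then $uu'$ acts on $\Lag_0$ with determinant $1$, while $u'$ commutes with $\G$ and fixes $Z_p$. Hence
\[ \Phi_v(\delta_0ug)=\Phi_v(\delta_0gu'^{-1})=j(u,i1_n)^k\Phi_v(\delta_0g). \]
So $I(f)=I(f^\natural)$, where $f^\natural$ is the average of $j(u,i1_n)^kf|u$ over $U(n)$. Suppose that $f(i1_n,0)=0$; then $f^\natural$ vanishes there too. If $f^\natural\neq0$, its lowest Taylor term at this point is a nonconstant homogeneous polynomial invariant under $U(n)$. But the centre of $U(n)$ acts on the tangent space by $(\tau,w)\mapsto(e^{2i\theta}\tau,e^{i\theta}w)$, so there is no such polynomial. Thus $I(f)=0$, as required.

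We compute $A(s)$ with $f=e^{2\pi i\tr\tau}$. The integrand is right $U(n)$-invariant. So we integrate over $g=\nn(x)[\lambda]\mm(y^{1/2})$, with $x\in\Sym_m(\R)$, $y>0$ and the measure $\det y^{-(n+1)}dx\,d\lambda\,dy$. Put
\[ S^1=\diag[S,1_n],\qquad J=\diag[0_l,1_n],\qquad Y=\diag[p,0_n]+\sm{\lambda\\1}y\,(\T\lambda\ \,1). \]
Up to a constant, the lift of $f$ is $\det y^{k/2}e^{2\pi i\tr S^1(x+iY)}$, which is bounded. We have $gZ_p=\diag[x+iY,i1_n]$ and $j(g,Z_p)=\det y^{-1/2}$. Hence the frame $\delta_0g=(c\ \,d)$ satisfies
\[ \det(cZ_p+d)=\det y^{-1/2}\det\Big(\delta_0\sm{gZ_p\\1}\Big)=\pm\det y^{-1/2}\det(x+iY+iJ), \]
as one sees by adding the third block column to the second. Therefore
\[ \Phi_v(\delta_0g)\doteq\det y^{\sigma}\det(Y+J+ix)^{-\alpha}\det(Y+J-ix)^{-\beta}. \]
Integrate over $x$ by \eqref{xi}. With $M=U+S^1$ we obtain
\[
A(s)\doteq\int_{U>0}\frac{e^{-4\pi\tr UJ}\det M^{\alpha-\rho}\det U^{\beta-\rho}}{\Gamma_m(\alpha)\Gamma_m(\beta)}
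\iint e^{-4\pi\tr MY}\det y^{\alpha-n-1}\,d\lambda\,dy\;dU .
\]

Let $u$ now denote the upper left block of $U$ of size $l$. Write $M=\sm{M_1&M_2\\ \T M_2&M_4}$, so that $M_1=u+S$, and put $M'=M_4-M_1^{-1}[M_2]$. Then
\[ \tr MY=\tr M_1p+\tr\big(M_1[\lambda+M_1^{-1}M_2]\,y\big)+\tr M'y . \]
The Gaussian integral over $\lambda$ gives a constant times $\det M_1^{-n/2}\det y^{-l/2}$. By \eqref{Gamma}, the integral over $y$ then gives $\Gamma_n(\alpha-\rho)\det(4\pi M')^{\rho-\alpha}$. Since $\det M=\det M_1\det M'$, the power of $\det M$ cancels:
\[
A(s)\doteq\frac{\Gamma_n(\alpha-\rho)}{\Gamma_m(\alpha)\Gamma_m(\beta)}\int_{U>0}e^{-4\pi\tr up-4\pi\tr UJ}\det(u+S)^{\alpha-\frac{N+1}2}\det U^{\beta-\rho}\,dU .
\]
Finally write $U=\sm{u&u_2\\ \T u_2&u_4+u^{-1}[u_2]}$ with $u_4>0$, so that $\det U=\det u\det u_4$. Up to $\doteq$, the integral over $u_2$ gives $\det u^{n/2}$, and the integral over $u_4$ gives $\Gamma_n(\beta-l/2)\doteq\Gamma_m(\beta)/\Gamma_l(\beta)$. What remains is the stated formula.
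\end{proof}

\section{Analytic continuation of the standard $L$-function}\label{continuation}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $0\neq\ff\in\mathcal S^n_{k,S}(\D,\psi)$ be an eigenform of all $T(\f a)$, where $S$ satisfies $M_{\f p}^+$ for all $\f p\nmid\f c$. Let $\phi$ be a Hecke character of conductor $\f f$ such that $\chi=\phi\psi$ has $\chi_v=\sgn^{k_v}$ for all $v\in\arch$. Put
\[
\boldsymbol\Lambda(s)=L_{\arch}(s)\,L_\psi(s,\ff,\phi)\,L^S(s),\qquad
L_{\arch}(s)=\prod_{v\in\arch}\Big(e_{k_v}(\sigma)\prod_{i=1}^n\Gamma(s+k_v-\tfrac l2-i)\Big).
\]
Then $\boldsymbol\Lambda$ continues meromorphically to $\C$, and all its poles are simple. They lie in $\Sigma$ if $\f c\cap\f f\neq\f o$, and in $\Sigma\cup(1-\Sigma)$ if $\f c\cap\f f=\f o$. In particular $\boldsymbol\Lambda$ is entire if $\chi^2\neq1$. The same holds after any finite set of Euler factors is removed.
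\end{thm}

\begin{proof}
Let $\Phi$ have the finite components of Proposition \ref{finite} and the real components of Section \ref{real}, with parameters $p_v$. It is admissible. Choose $g_0\in\G_{\arch}$ with $\ff(g_0)\neq0$.

Let $\G'$ be the pointwise stabilizer of $V$ in $\Sp_N$. For $g\in\G$, the map $g-1$ kills $V'$ and has image in $V$, and the reverse holds for $\G'$. So $\G$ and $\G'$ commute. By Lemma \ref{orbit} with $V$ and $V'$ interchanged, there is a $g_0'\in\G'_{\arch}$ with $\Lag_0g_0'=\Lag_0g_0^{-1}$. The admissible section $\Phi'(\delta)=\Phi(\delta g_0')$ then satisfies $\Phi'(\delta_0g)\doteq\Phi(\delta_0g_0^{-1}g)$.

For large $\Re(s)$, Propositions \ref{unfolding}, \ref{finite} and \ref{archimedean} give
\begin{align*}
\int_{\G(F)\backslash\G(\A)}E(g,\Phi')\ff(g)\,dg&\doteq\int_{\G(\A)}\Phi(\delta_0g)\ff(g_0g)\,dg\\
&\doteq\frac{L_\psi(s,\ff,\phi)L^S(s)}{\Lambda^N(\sigma)}\prod_{v\in\arch}\frac{\Gamma_n(\alpha_v-\rho)}{\Gamma_m(\alpha_v)}W_v(p_v,s)\cdot\ff(g_0),
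\end{align*}
where $\alpha_v=\sigma+k_v/2$. Here we used that, for even $l$, the character $\chi\psi_S$ is ramified at every prime dividing $\f f$ but not $\f c$. By the duplication formula,
\[ \frac{\Gamma_N(\alpha_v)\Gamma_n(\alpha_v-\rho)}{\Gamma_m(\alpha_v)}\doteq\Gamma_n(\alpha_v-\tfrac m2)\Gamma_n(\alpha_v-\tfrac{m+1}2)\doteq\prod_{i=1}^n\Gamma(s+k_v-\tfrac l2-i). \]
Multiplying by the factor that turns $E$ into $\mathcal E$, we arrive at
\begin{equation}\label{identity}
\int_{\G(F)\backslash\G(\A)}\mathcal E(g,\Phi')\ff(g)\,dg\doteq\boldsymbol\Lambda(s)\prod_{v\in\arch}W_v(p_v,s).
\end{equation}

Since $\ff$ decreases rapidly, the left side is meromorphic on $\C$. By Theorem \ref{Shimura} and Lemma \ref{level one}, its poles are simple and lie in the stated set. By Lemma \ref{W}, the $W_v$ are entire, and for any $s_0$ we can choose the $p_v$ so that none of them vanishes at $s_0$. This proves the assertions on $\boldsymbol\Lambda$. Removing an Euler factor multiplies $\boldsymbol\Lambda$ by an entire function.
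\end{proof}

For meromorphic continuation alone, no condition on the signature is needed. For this supplement we use that Eisenstein series of smooth sections, which need not be finite under a maximal compact subgroup, also continue meromorphically with moderate growth \cite{La,BK}.

\begin{prop}\label{any sign}
For $\ff$ as in Theorem \ref{main} and any Hecke character $\phi$, the function $L_\psi(s,\ff,\phi)$ is meromorphic on $\C$.
\end{prop}

\begin{proof}
Sections \ref{global} and \ref{Hecke} do not use the signature of $\chi$, so we keep the finite components of $\Phi$. At the real places take smooth sections whose restrictions to orthonormal frames do not depend on $s$, and which are supported over a small neighbourhood of $\Lag_0g_0$. By Lemma \ref{orbit}, $g\mapsto\Phi_{\arch}(\delta_0g)$ has compact support. So $A(s)=\int_{\G_{\arch}}\Phi_{\arch}(\delta_0g)\ff(g)\,dg$ is entire, and we can arrange that $A\neq0$. The meromorphic function $\int E(g,\Phi)\ff(g)\,dg$ equals $A(s)L_\psi(s,\ff,\phi)L^S(s)/\Lambda^N(\sigma)$ up to $\doteq$.
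\end{proof}

\subsection{Comparison with the theorem of Bouganis and Marzec}\label{comparison}
We check that Theorem \ref{main} contains \cite[Theorem 9.3]{BM}.

\medskip
\noindent\textbf{The hypothesis.} The signature condition is printed in \cite{BM} for $\phi$, and the proof there applies it to $\chi=\phi\psi$, as we do. The two agree if $\psi_{\arch}=1$. Proposition \ref{any sign} gives the continuation in every case.

\medskip
\noindent\textbf{The Gamma factor.} In \cite{BM} it is $c_{S,k}(\sigma-\frac k2)\,\mathcal G_{k-l/2,2n}(\sigma-\frac l4)$. At the place $v$ the first factor is $\Gamma_n(\alpha_v-\rho)/\Gamma_n(\alpha_v-\frac l2)$, up to $\doteq$. The second is Shimura's Gamma factor of degree $2n$ and weight $k_v-\frac l2>0$, which is $e_{k_v}(\sigma)\Gamma_{2n}(\alpha_v-\frac l2)$ up to a constant. Their product is $e_{k_v}(\sigma)\Gamma_n(\alpha_v-\frac m2)\Gamma_n(\alpha_v-\rho)$ up to $\doteq$, and this is our factor.

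\medskip
\noindent\textbf{The function.} The completed function of \cite{BM} has $L^S(s+n)$ where ours has $L^S(s)$, and it omits the Euler factors at a certain divisor $\f x$ of $\f c$. By Remark \ref{G}, it is $G(s)\boldsymbol\Lambda(s)$ with those factors removed. So its poles are among those of $G$ and those allowed by Theorem \ref{main}. If one instead defines the $L$-function by the identity of Remark \ref{G} with $G$ replaced by $1$, the completed function of \cite{BM} is $\boldsymbol\Lambda(s)$ itself, with the same factors removed.

\medskip
\noindent\textbf{The poles.} The theorem of \cite{BM} allows the poles of $G$ and those listed in \cite[Theorem 8.3]{BM}. That list consists of possible poles, so the assertion is an inclusion. The list is to be read in the variable $\sigma-\frac l4=\frac{s+n}2$ of the symplectic Eisenstein series from which it is derived. In that variable $\Sigma$ is the set of case (2a) there. When $\f n=\f o$ and $l$ is even, \eqref{weight} gives $1-\Sigma\subset\{1-n,\dots,0\}$. These are the points $j/2$ with $1\leq j\leq n$, all of which are allowed in case (2b). For $\f n=\f o$, $\chi^2=1$ and odd $l$, no list is given there. The further poles that \cite{BM} allows when the class number exceeds one do not occur.

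\end{document}
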